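\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bdf}{\mathbf f}
\newcommand{\bM}{\mathbf M}
\newcommand{\bJ}{\mathbf J^2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\ob}{\overline\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The inhomogeneous Dirichlet problem]
{An elementary solution of the inhomogeneous Dirichlet problem on manifolds}
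\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harvey and Lawson proved comparison and existence for the Dirichlet problem
$f(x,u,Du,D^2u)=\psi(x)$ on a manifold, when $f$ is locally jet-equivalent to a
tame constant coefficient operator. We give a short proof of their theorem,
including its affine version, which uses only calculus and compactness. It does
not use the Theorem on Sums, Alexandrov's theorem, the Jensen--Slodkowski lemma,
or any measure theory. These are replaced by one observation: a limiting upper
Hessian of $u(x)+v(y)$ which maximizes a certain determinant must be block
diagonal.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary Discussion}

This paper gives a new proof of the main result of Harvey and Lawson in
\cite{HL} (Theorems 2.11 and 2.11$'$ there). That result concerns the problem
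\begin{equation}\label{DP}
f(J^2u)=\psi,\quad J^2u\in F\quad\text{on }\Omega,
\qquad u=\varphi\quad\text{on }\bo,
\end{equation}
where $\Omega$ is a domain in a manifold $X$, the set $F$ is a closed constraint
on 2-jets, and $\psi$ and $\varphi$ are continuous. The operator $f$ may be
degenerate and non-concave, and $\psi$ may attain the least value of $f$.

\begin{example}\label{MA}
Let $X$ be riemannian and let $Q$ be a continuous symmetric 2-tensor. A case to
keep in mind is $\det(\operatorname{Hess}u+Q)=\psi\ge0$, under the constraint
$\operatorname{Hess}u+Q\ge0$.
\end{example}

The proof in \cite{HL} begins with the Theorem on Sums \cite{CIL}, and derives
from it a local, weak form of comparison. Three theorems of \cite{DDR} (8.3, 9.7
and 13.3) then pass from local to global, from weak comparison to comparison,
and from comparison to existence. The Theorem on Sums depends in turn on two
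results of measure theory. One is Alexandrov's theorem that a convex function is
twice differentiable almost everywhere. The other is the lemma of Slodkowski
\cite{Sl} and Jensen \cite{Je} that contact sets have positive measure. The
euclidean comparison theorems of \cite{CP,CPR} avoid the Theorem on Sums, but
they rest on the same two results (see \cite{PR}).

None of these theorems will be used here. To explain what replaces them, recall
the basic difficulty. Doubling the variables gives a quadratic function touching
$u(x)+v(y)$ from above, with Hessian
\[
Z=\begin{pmatrix}A&C\\ C^t&B\end{pmatrix}<W,
\]
where $W$ is a fixed form which is small on the diagonal $\{x=y\}$. The equation
gives information on $A$ and $B$, so one wants an upper bound for $A+B$. The
inequality $Z<W$ gives one if $C=0$. The usual way to arrange this is to find a
contact point at which $u$ and $v$ are twice differentiable.

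Instead we choose $Z$ to {\bf maximize $\det(W-Z)$}. Suppose that $C\ne0$. Since
$u(x)+v(y)$ has no mixed term, it lies a definite distance below the quadratic
in the directions where the mixed term of the quadratic is positive. That leaves
room to lower the quadratic by a Gaussian, and the Hessian at the new point of
contact gives a larger determinant. This argument is Lemma \ref{split}, and it
is the new step.

The other steps are short, and all are proved below. Lemma \ref{split} leads to
an addition theorem for jets (Theorem \ref{add}) in which no equation appears.
Comparison follows by applying it once, at a single maximum point, so there is
no need for weak comparison or for a passage from local to global. Existence
follows by Perron's method. The origins of the standard ingredients are given in
\S 6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Main Result}

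The definitions are those of \cite{HL}. Write
$\bJ=\R\oplus\R^n\oplus\Sym(\R^n)$, with elements $(r,p,A)$. A {\bf constant
coefficient subequation} is a set $\bF\subset\bJ$ which is the closure of its
interior and is stable under the addition of $(-r,0,P)$ for all $r\ge0$ and
$P\ge0$.

\begin{defn}
Let $\bF$ be such a set and let $\bdf\in C(\bF)$.

(a) The operator $\bdf$ is {\bf tame} if for all $s,\lambda>0$ there is
$c(s,\lambda)>0$ with
\[
\bdf(J+(-r,0,P))\ge\bdf(J)+c(s,\lambda)
\qquad\text{for }J\in\bF,\ r\ge s,\ P\ge\lambda I .
\]

(b) The pair $(\bF,\bdf)$ is {\bf compatible} if either $\bF=\bJ$, or
$\partial\bF=\{\bdf=c_0\}$ for some constant $c_0$.

(c) A {\bf monotonicity cone} for the pair is a subequation $\bM$ which is a
convex cone with vertex $0$, such that $J+m\in\bF$ and $\bdf(J+m)\ge\bdf(J)$ for
all $J\in\bF$ and $m\in\bM$.
\end{defn}

Now let $X$ be an $n$-manifold. Over a coordinate chart $U$ the 2-jet bundle
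$J^2(X)$ is $U\times\bJ$, with $J^2_xu=(u(x),D_xu,D^2_xu)$.

\begin{defn}\label{jeteq}
A {\bf jet-equivalence} over $U$ is a family of linear maps
\[
\Phi_x(r,p,A)=\bigl(r,\ g(x)p,\ \sigma(x)A\sigma(x)^t+L_x(p)\bigr),
\qquad x\in U,
\]
where $g,\sigma:U\to\mathrm{GL}_n(\R)$ and
$L:U\to\operatorname{Hom}(\R^n,\Sym(\R^n))$ are locally Lipschitz. An
{\bf affine jet-equivalence} is a family $\Psi_x=\Phi_x+S(x)$ with $S:U\to\bJ$
continuous.

Let $F,M\subset J^2(X)$ be closed and let $f\in C(F)$. Then $(F,f),M$ is
{\bf locally affinely jet-equivalent} to $(\bF,\bdf),\bM$ if $X$ is covered by
charts, each with an affine jet-equivalence, in which
\[
\Psi_x(F_x)=\bF,\qquad f=\bdf\circ\Psi_x\ \text{ on }F_x,\qquad
\Phi_x(M_x)=\bM .
\]
\end{defn}

All charts used below are of this kind. A smooth function $\omega$ is
{\bf strictly $M$-subharmonic} if its 2-jets lie in $\Int M$, that is, if
$\Phi_x(J^2_x\omega)\in\Int\bM$.

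Given a domain $\Omega\subset\subset X$ and $\psi\in C(\ob)$, define the
inhomogeneous subequation (written $F_f(\psi)$ in \cite{HL}) and its {\bf dual}
by
\[
G=\{J\in F_x: x\in\ob,\ f(J)\ge\psi(x)\},
\qquad
\wt G=\{J:-J\notin\Int G\}.
\]
Here all jets and interiors are taken in $J^2(X)|_{\ob}$.

Let $u$ be upper semi-continuous with values in $[-\infty,\infty)$. A {\bf test
function} for $u$ at $x$ is a $C^2$ function $\theta$ with $u\le\theta$ near $x$
and $u(x)=\theta(x)$. We then call $J^2_x\theta$ a {\bf test jet}. For $H=G$ or
$\wt G$, the function $u$ is {\bf $H$-subharmonic} if all its test jets lie in
$H$. The upper semi-continuous functions on $\ob$ which are $H$-subharmonic on
$\Omega$ form the set $H(\ob)$. A {\bf (viscosity) solution} of \eqref{DP} is a
function $h$ with $h\in G(\ob)$, $-h\in\wt G(\ob)$ and $h|_{\bo}=\varphi$.

\begin{theorem}[The Main Result; Harvey--Lawson \cite{HL}]\label{main}
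Let $(\bF,\bdf)$ be a tame, compatible pair with monotonicity cone $\bM$, and
let $(F,f),M$ be locally affinely jet-equivalent to $(\bF,\bdf),\bM$ on $X$.
Assume that $X$ carries a smooth strictly $M$-subharmonic function $\omega$. Let
$\Omega\subset\subset X$ be any domain, and let $\psi\in C(\ob)$ take its values
in $\bdf(\bF)$.

\smallskip
{\rm (I)} {\bf Comparison.} If $u\in G(\ob)$, $v\in\wt G(\ob)$ and $u+v\le0$ on
$\bo$, then $u+v\le0$ on $\ob$.

\smallskip
{\rm (II)} {\bf Existence and Uniqueness.} Suppose also that $\bo$ is smooth and
satisfies the strict boundary convexity condition (Definition \ref{convex}).
Then for each $\varphi\in C(\bo)$ the problem \eqref{DP} has exactly one
solution $h\in C(\ob)$. It is the Perron function
\[
h=\sup\{u\in G(\ob):u\le\varphi\text{ on }\bo\}.
\]
\end{theorem}

We keep the hypotheses of the first paragraph of the theorem from now on. The
following lemma combines tameness with monotonicity. For $s>0$ put
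\[
\bM_s=(-s,0,sI)+\Int\bM .
\]
These sets are open, and each point of $\Int\bM$ lies in $\bM_s$ for small $s$.

\begin{lemma}\label{gain}
If $J\in\bF$ and $J'-J\in\bM_s$, then $J'\in\Int\bF$ and
$\bdf(J')\ge\bdf(J)+c(s,s)$.
\end{lemma}

\begin{proof}
The jet $J_1=J+(-s,0,sI)$ lies in $\bF$, and $\bdf(J_1)\ge\bdf(J)+c(s,s)$. The
open set $J_1+\Int\bM$ contains $J'$ and lies in $\bF$, and $\bdf\ge\bdf(J_1)$
on it.
\end{proof}

We also record that
\begin{equation}\label{int}
\Int G=\{J\in\Int F: f(J)>\psi\}.
\end{equation}
Indeed, the right side is an open subset of $G$. Conversely, if $J\in\Int G$
lies over $x$, then $\Psi_x(J)$ is interior to $\{\bdf\ge\psi(x)\}\subset\bF$.
Tameness, applied at $\Psi_x(J)-(-s,0,sI)$ with $s$ small, gives $f(J)>\psi(x)$.

\begin{note}\label{elem}
The cone $\bM$ contains the jets $(-r,0,P)$ with $r\ge0$, $P\ge0$, and $\Phi_x$
preserves this set of jets. So $G$ is stable under adding them, and therefore so
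are $\Int G$ and $\wt G$. For each of the closed sets $H=G,\wt G$, it follows
that a $C^2$ function with jets in $H$ is $H$-subharmonic, and that subtracting
a positive constant preserves $H$-subharmonicity. The maximum of two
$H$-subharmonic functions is $H$-subharmonic, since a test function for the
maximum is a test function for one of them.
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary Convexity}

Here is the condition of \cite[Def.\ 3.1]{HL} and \cite[\S 7]{Survey}, written
out in a chart. Only its part over $\ob$ is needed. Local defining functions for
$\bo$ are taken negative on $\Omega$.

\begin{defn}\label{convex}
Let $H=G$ or $\wt G$. A smooth boundary $\bo$ is {\bf strictly $H$-convex} at
$x_0$ if for each $\lambda\in\R$ there are a local defining function $\rho$, a
neighborhood $\cN$ of $(x_0,D_{x_0}\rho,D^2_{x_0}\rho)$, and $t_0>0$ such that
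\[
(\lambda,tp,tA)\in H_x\qquad
\text{whenever }(x,p,A)\in\cN,\ x\in\ob,\ t\ge t_0 .
\]
The {\bf strict boundary convexity condition} asks for this at every point of
$\bo$, for both $G$ and $\wt G$.
\end{defn}

To construct barriers we first need one global subharmonic function.

\begin{lemma}\label{global}
For all large $t$, the function $t\omega$ belongs to both $G(\ob)$ and
$\wt G(\ob)$.
\end{lemma}

\begin{proof}
By compactness it suffices to check the jets of $t\omega$ near a given
$x_0\in\ob$. Choose $J_0\in\bF$ with $\bdf(J_0)=\psi(x_0)$. For $x\in\ob$ near
$x_0$ we have $|\psi(x)-\psi(x_0)|<c(1,1)$, and $m_x=\Phi_x(J^2_x\omega)$ stays
in a compact subset of $\Int\bM$. Put $J^\pm=\Psi_x(\pm tJ^2_x\omega)$. Both
$J^+-J_0$ and $J_0-J^-$ have the form $tm_x+O(1)$, so they lie in $\bM_1$ for
all large $t$, uniformly in $x$. By Lemma \ref{gain}, $J^+\in\bF$ and
$\bdf(J^+)>\psi(x)$, so $tJ^2_x\omega\in G$. By the same lemma, either
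$J^-\notin\bF$ or $\bdf(J^-)<\psi(x)$, so $tJ^2_x\omega\in\wt G$.
\end{proof}

\begin{prop}[Barriers]\label{barrier}
Let $\bo$ be strictly $H$-convex at $x_0$, let $\varphi\in C(\bo)$, and let
$\lambda<\varphi(x_0)$. Then there is a continuous $b\in H(\ob)$ with
$b\le\varphi$ on $\bo$ and $b(x_0)=\lambda$.
\end{prop}

\begin{proof}
Subtracting a large constant in Lemma \ref{global} gives a smooth
$b_0\in H(\ob)$ with $b_0\le\min\{\varphi,\lambda\}$ on $\bo$. Center the
coordinates at $x_0$, and take $\rho,\cN,t_0$ for this $\lambda$. Choose
$\epsilon>0$, and then a closed ball $K$ about $0$, so small that
$\varphi>\lambda$ on $K\cap\bo$ and that $\rho_\epsilon=\rho-\epsilon|x|^2$
satisfies $(x,D_x\rho_\epsilon,D_x^2\rho_\epsilon)\in\cN$ for $x\in K$. On
$K\cap\ob$ the function $\beta=\lambda+t\rho_\epsilon$ satisfies
$\beta\le\lambda-t\epsilon|x|^2$. So for $t\ge t_0$ its jets there lie in $H$,
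by Note \ref{elem}. For large $t$ we also have $\beta<b_0$ on
$\partial K\cap\ob$. Let $b=\max\{\beta,b_0\}$ on $K\cap\ob$, and $b=b_0$
elsewhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Addition of Jets}

This section takes place in $\R^n$ and involves no equation. Its purpose is to
prove the following.

\begin{theorem}[Addition]\label{add}
Let $\Phi$ be a jet-equivalence near $x_0\in\R^n$, let $u,v$ be upper
semi-continuous near $x_0$, and let $\theta$ be a test function for $u+v$ at
$x_0$. Then there are points $x_k,y_k\to x_0$, test jets $J_k$ for $u$ at $x_k$,
and test jets $J_k'$ for $v$ at $y_k$, such that
\[
\Phi_{x_k}(J_k)+\Phi_{y_k}(J_k')\ \longrightarrow\ \Phi_{x_0}(J^2_{x_0}\theta).
\]
\end{theorem}

We call $(p,Z)$ a {\bf contact jet} for a function $w$ at $z$ if $w(z)$ is
finite and
\begin{equation}\label{contact}
w(z+\zeta)\le w(z)+\ip p\zeta+\tfrac12\ip{Z\zeta}\zeta
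\qquad\text{for all small }\zeta .
\end{equation}
In that case $(w(z),p,Z)$ is a test jet. Conversely, if $(w(z),p,Z)$ is a test
jet, then $(p,Z+\delta I)$ is a contact jet for every $\delta>0$. A real-valued
function $w$ is {\bf quasi-convex} if $w+\frac k2|z|^2$ is convex for some $k$.
Such a function is continuous, and adding the inequalities \eqref{contact} for
$\pm\zeta$ shows that its contact jets satisfy $Z\ge-kI$.

\begin{lemma}[Splitting]\label{split}
Let $u,v$ be quasi-convex on $\R^n$, and let $(p_0,Z_0)$ be a contact jet for
$w(x,y)=u(x)+v(y)$ at $z_0$. Let $\cZ$ be the set of matrices $Z$ for which
$(z_0,p_0,Z)$ is a limit of triples $(z_j,p_j,Z_j)$, with $(p_j,Z_j)$ a contact
jet for $w$ at $z_j$. Then for each $W>Z_0$ there is a block diagonal $Z\in\cZ$
with $Z<W$.
\end{lemma}

\begin{proof}
The set $\cZ$ is closed, is bounded below, and contains $Z_0$. Hence $\det(W-Z)$
attains a positive maximum on the compact set $\{Z\in\cZ:Z\le W\}$, say at
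\[
Z=\begin{pmatrix}A&C\\ C^t&B\end{pmatrix}.
\]
Put $P=W-Z>0$, $\|\zeta\|^2=\ip{P\zeta}\zeta$ and $N=2n$. We assume $C\ne0$ and
produce a larger determinant.

\smallskip\noindent
{\bf Step 1 (The Gaussian).} Write $\zeta=(\xi,\eta)\in\R^n\times\R^n$. The
quadratic form $\ip\xi{C\eta}$ is positive at some vector. If $e$ is a large
multiple of that vector, then
\[
\ip\xi{C\eta}\ge2\quad\text{on the ellipsoid}\quad
E=\{\zeta:\|\zeta-e\|^2\le N+1\}.
\]
Set
\[
\gamma(\zeta)=N^{-2}\exp\bigl(-\tfrac12\|\zeta-e\|^2\bigr).
\]
Fix a closed euclidean ball $K\subset\R^N$ about $0$ whose interior contains the
compact set $\{\gamma\ge\gamma(0)\}$.

\smallskip\noindent
{\bf Step 2 (The gap).} Take $(z_j,p_j,Z_j)\to(z_0,p_0,Z)$ as in the definition
of $\cZ$. By \eqref{contact} we can choose $r_j\downarrow0$ so that
\[
w_j(\zeta)=\frac{w(z_j+r_j\zeta)-w(z_j)-r_j\ip{p_j}\zeta}{r_j^2}
-\tfrac12\ip{Z_j\zeta}\zeta\ \le\ 0\qquad\text{on }K.
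\]
Let $C_j\to C$ be the upper right block of $Z_j$. Because $w=u(x)+v(y)$,
\[
w_j(\xi,\eta)=w_j(\xi,0)+w_j(0,\eta)-\ip\xi{C_j\eta}\ \le\ -\ip\xi{C_j\eta}
\qquad\text{on }K.
\]
Therefore $w_j\le-1$ on $K\cap E$ for large $j$.

\smallskip\noindent
{\bf Step 3 (A new contact point).} Let $\zeta_j$ maximize $w_j+\gamma$ on $K$.
Since $w_j(0)=0$, the maximum is at least $\gamma(0)>0$. As $w_j\le0$, we get
$\gamma(\zeta_j)\ge\gamma(0)$, so $\zeta_j$ is interior to $K$. As $\gamma<1$,
Step 2 gives $\zeta_j\notin E$ for large $j$. Passing to a subsequence,
$\zeta_j\to\zeta_*$ with $\|\zeta_*-e\|^2\ge N+1$.

Up to a constant, $-\gamma$ is a test function for $w_j$ at $\zeta_j$. Undoing
the scaling, $w$ has a test function at $z_j+r_j\zeta_j$ with gradient
$p_j+O(r_j)$ and Hessian $Z_j-D^2\gamma(\zeta_j)$. Adding $I/j$ to this Hessian
gives a contact jet, and letting $j\to\infty$ shows that
\[
Z'=Z-D^2\gamma(\zeta_*)\ \in\ \cZ .
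\]

\smallskip\noindent
{\bf Step 4 (The determinant).} Put $d=\zeta_*-e$ and
$s=\gamma(\zeta_*)\in(0,N^{-2}]$. Then
\[
W-Z'=P+D^2\gamma(\zeta_*)=(1-s)P+s\,(Pd)(Pd)^t>0 ,
\]
and
\begin{align*}
\frac{\det(W-Z')}{\det P}
&=(1-s)^{N-1}\bigl(1-s+s\|d\|^2\bigr)\\
&\ge\bigl(1-(N-1)s\bigr)(1+Ns)\ =\ 1+s-N(N-1)s^2\ >\ 1 .
\end{align*}
This contradicts the choice of $Z$.
\end{proof}

Semi-continuous functions are reached by sup-convolution. Let
$u\not\equiv-\infty$ be upper semi-continuous on a closed ball $K\subset\R^n$,
and put
\begin{equation}\label{supconv}
u_k(x)=\max_{x'\in K}\bigl\{u(x')-\tfrac k2|x'-x|^2\bigr\},\qquad x\in\R^n .
\end{equation}
This function is quasi-convex, since $u_k+\frac k2|x|^2$ is a finite-valued
supremum of affine functions.

\begin{lemma}\label{transfer}
Let $(p,A)$ be a contact jet for $u_k$ at $x$, and let the maximum in
\eqref{supconv} be attained at $x'\in\Int K$. Then $p=k(x'-x)$, and for every
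$n\times n$ matrix $T$,
\[
\bigl(p,\ TAT^t+k(I-T)(I-T)^t\bigr)\quad\text{is a contact jet for $u$ at }x'.
\]
\end{lemma}

\begin{proof}
For small $\xi,\xi'$ we have
$u(x'+\xi')\le u_k(x+\xi)+\frac k2|x'-x+\xi'-\xi|^2$, with equality at
$\xi=\xi'=0$. Hence
\[
u(x'+\xi')-u(x')\le\ip p\xi+k\ip{x'-x}{\xi'-\xi}
+\tfrac12\ip{A\xi}\xi+\tfrac k2|\xi'-\xi|^2 .
\]
When $\xi'=0$ the part linear in $\xi$ must vanish, so $p=k(x'-x)$. Now take
$\xi=T^t\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Take $x_0=0$. Subtracting $\theta+|x|^4$ from $u$ shifts its test jets by a
continuous section whose value at $0$ is $J_0^2\theta$. So we may assume that
$u(0)+v(0)=0$ and $u+v\le-|x|^4$ on a closed ball $K$ about $0$, and the limit
to be obtained is $0$.

\smallskip\noindent
{\bf Step 1 (Splitting).} Fix $k\ge1$. The function
$u_k(x)+v_k(y)-\frac k2|x-y|^2$ is nonnegative at the origin and tends to
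$-\infty$ at infinity. Let $z_0=(\hat x,\hat y)$ be a maximum point. There
$u_k(x)+v_k(y)$ has the contact jet
\[
p_0=k(\hat x-\hat y,\ \hat y-\hat x),\qquad
Z_0=k\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
Lemma \ref{split} gives a block diagonal $Z\in\cZ$ with $Z<Z_0+\frac1{2k}I$.
Evaluating on vectors $(\xi,\xi)$ shows that the sum of its two blocks is less
than $\frac1kI$. Take an approximating triple close enough to $(z_0,p_0,Z)$, and
restrict its inequality \eqref{contact} to each factor. We obtain points $x,y$,
a contact jet $(p,A)$ for $u_k$ at $x$, and a contact jet $(q,B)$ for $v_k$ at
$y$, all depending on $k$, such that
\begin{equation}\label{three}
|p+q|<\tfrac1k,\qquad A+B<\tfrac1kI,\qquad
u_k(x)+v_k(y)-\tfrac k2|x-y|^2>-\tfrac1k .
\end{equation}
After increasing $A$ we may assume that $A+B=\frac1kI$.

\smallskip\noindent
{\bf Step 2 (The points converge).} Let $x_k,y_k\in K$ attain the maxima
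defining $u_k(x)$ and $v_k(y)$, and put $d_k^2=|x_k-x|^2+|x-y|^2+|y-y_k|^2$. The
last inequality in \eqref{three} reads
\begin{equation}\label{energy}
u(x_k)+v(y_k)>\tfrac k2d_k^2-\tfrac1k .
\end{equation}
The left side is bounded above, so $|x_k-y_k|\le\sqrt3\,d_k\to0$. Every
accumulation point of $(x_k,y_k)$ thus has the form $(a,a)$. By
semi-continuity $u(a)+v(a)\ge0$, which forces $a=0$. So $x_k,y_k\to0$, and the
left side of \eqref{energy} has upper limit at most $0$. Hence
\begin{equation}\label{limits}
u(x_k)+v(y_k)\to0\qquad\text{and}\qquad kd_k^2\to0 .
\end{equation}

\smallskip\noindent
{\bf Step 3 (The jets cancel).} For large $k$ apply Lemma \ref{transfer} to $u$
with $T=\sigma(x_k)^{-1}\sigma(y_k)$, and to $v$ with the identity matrix. We
find that $|p|\le kd_k$, and that
\[
J_k=\bigl(u(x_k),\,p,\,TAT^t+k(I-T)(I-T)^t\bigr),\qquad
J_k'=\bigl(v(y_k),\,q,\,B\bigr)
\]
are test jets for $u$ at $x_k$ and for $v$ at $y_k$. Write
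$\Delta g=g(x_k)-g(y_k)$, and likewise $\Delta\sigma$ and $\Delta L$. These are
$O(d_k)$ by the Lipschitz condition. The three components of
$\Phi_{x_k}(J_k)+\Phi_{y_k}(J'_k)$ are
\begin{gather*}
u(x_k)+v(y_k),\qquad\quad (\Delta g)p+g(y_k)(p+q),\\
\sigma(y_k)(A+B)\sigma(y_k)^t+k(\Delta\sigma)(\Delta\sigma)^t
+(\Delta L)(p)+L_{y_k}(p+q).
\end{gather*}
The last two are $O(kd_k^2+1/k)$. By \eqref{limits}, all three tend to $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main} {\rm (I)}]
Suppose that $u+v\le0$ on $\bo$ but $u+v>0$ somewhere. For small $\delta>0$ the
function $u+v+\delta\omega$ has a positive maximum $\mu$ on $\ob$, attained at a
point $x_0\in\Omega$. Then $\theta=\mu-\delta\omega$ is a test function for
$u+v$ at $x_0$. In a chart about $x_0$,
\[
m:=-\Phi_{x_0}(J^2_{x_0}\theta)
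=\delta\,\Phi_{x_0}(J^2_{x_0}\omega)+(-\mu,0,0)\ \in\ \Int\bM ,
\]
so $m\in\bM_s$ for some $s>0$. Theorem \ref{add} gives $x_k,y_k\to x_0$ and jets
$J_k\in G_{x_k}$, $J'_k\in\wt G_{y_k}$ with
\[
\Psi_{y_k}(-J_k')-\Psi_{x_k}(J_k)
=-\Phi_{y_k}(J'_k)-\Phi_{x_k}(J_k)+S(y_k)-S(x_k)\ \longrightarrow\ m .
\]
For large $k$ this difference lies in the open set $\bM_s$. By Lemma \ref{gain}
and the continuity of $\psi$, for large $k$ we have $-J_k'\in\Int F$ and
\[
f(-J_k')\ \ge\ f(J_k)+c(s,s)\ \ge\ \psi(x_k)+c(s,s)\ >\ \psi(y_k).
\]
By \eqref{int}, $-J_k'\in\Int G$. This contradicts $J_k'\in\wt G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (II)}]
Let $\cF$ be the family of {\sl continuous} $u\in G(\ob)$ with $u\le\varphi$ on
$\bo$. Let $\wt\cF$ be the family of continuous $v\in\wt G(\ob)$ with
$v\le-\varphi$ on $\bo$. Both are nonempty by Lemma \ref{global} and Note
\ref{elem}. The function $h=\sup\cF$ is lower semi-continuous. Let $h^*$ be its
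upper semi-continuous regularization on $\ob$.

\smallskip\noindent
{\bf Step 1 (Boundary values).} By (I), $u\le h\le h^*\le-v$ for all $u\in\cF$
and $v\in\wt\cF$. So $h$ is bounded, and Proposition \ref{barrier}, applied to
$(G,\varphi)$ and to $(\wt G,-\varphi)$, gives $h=h^*=\varphi$ on $\bo$.

\smallskip\noindent
{\bf Step 2 ($h^*\in G(\ob)$).} Let $\theta$ be a test function for $h^*$ at a
point of $\Omega$, taken as the origin of a chart. Choose a closed ball
$K\subset\Omega$ about $0$ on which $h^*\le\theta$. Choose $x_j\to0$ and
$u_j\in\cF$ with $u_j(x_j)\to h^*(0)$. Let $a_j$ be the maximum of
$u_j-\theta-|x|^4$ on $K$, attained at $y_j$. Then $a_j\le-|y_j|^4$, while
evaluation at $x_j$ shows that $\liminf a_j\ge0$. So $a_j\to0$ and $y_j\to0$.
For large $j$ the function $\theta+|x|^4+a_j$ is a test function for $u_j$ at
$y_j$, so its jet there lies in $G$. Since $G$ is closed, $J^2_0\theta\in G$.

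\smallskip\noindent
{\bf Step 3 ($-h\in\wt G(\ob)$).} If this fails, there are a point of $\Omega$,
again taken as the origin, and a $C^2$ function $\theta\le h$ near $0$, with
$\theta(0)=h(0)$ and $J^2_0\theta\in\Int G$. Put
$\beta=\theta-|x|^4+\frac12r^4$. For small $r>0$ the jets of $\beta$ over
$K=\{|x|\le r\}\subset\Omega$ lie in $G$, and $\beta<h$ on $\partial K$. At each
point of $\partial K$, and hence nearby, some member of $\cF$ exceeds $\beta$.
The maximum of finitely many of them is a function $u\in\cF$ with $u>\beta$ on
$\partial K$. Replacing $u$ by $\max\{u,\beta\}$ on $K$ gives another member of
$\cF$. Its value at $0$ is at least $\beta(0)>h(0)$, a contradiction.

\smallskip\noindent
{\bf Step 4 (Conclusion).} Applying (I) to $h^*$ and $-h$ gives $h^*\le h$. So
$h=h^*$ is continuous and solves \eqref{DP}. By (I) again, any solution
dominates every $u\in G(\ob)$ with $u\le\varphi$ on $\bo$. It is itself such a
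function, so it equals the Perron function. In particular it is unique.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and Historical Remarks}

Theorem \ref{main} is Theorem 2.11$'$ of \cite{HL}, and the case $S=0$ is
Theorem 2.11. Taking for $X$ a neighborhood of $\ob$ in $\R^n$, and for $\Psi$
the identity, gives the constant coefficient Theorem 2.7. Tamable operators
(Theorem 2.7$'$) are included as well, because composing $f$ and $\psi$ with a
strictly increasing continuous function does not change $G$. For the geometric
applications see \cite[\S 6]{HL}.

\begin{example}
In Example \ref{MA} the model is $\bF=\bM=\{A\ge0\}$ with $\bdf=\det A$, which
is tame with $c(s,\lambda)=\lambda^n$. A local orthonormal frame supplies
$\sigma$, the Christoffel symbols supply $L$, and $Q$ supplies $S$. For $\omega$
one may take any smooth function with positive definite Hessian, when $X$
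carries one.
\end{example}

\begin{remark}[Compatibility]
This hypothesis was not used above. Its role is to ensure that a $C^2$ viscosity
solution satisfies $f(J^2h)=\psi$ pointwise. By \eqref{int}, this is in question
only where $J^2h\in\partial F$. There $c_0=f(J^2h)\ge\psi$, so it suffices to
see that $\bdf\ge c_0$ on $\bF$. Take $J\in\bF$, $J_1\notin\bF$ and
$m\in\Int\bM$. For large $t$ we have $J_1-(J-tm)\in\bM$, and so
$J-tm\notin\bF$. The ray $\{J-tm:t\ge0\}$ therefore meets $\partial\bF$, and
monotonicity gives $\bdf(J)\ge c_0$.
\end{remark}

\begin{remark}[The Splitting Lemma]
The statement of Lemma \ref{split} is known. It is the step in the proof of the
Theorem on Sums \cite[Appendix]{CIL} for which Alexandrov's theorem and Jensen's
lemma are invoked, so the argument given here can be used in that proof too. A
close relative is the addition theorem for quasi-convex functions
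\cite[Thm.\ 7.1]{AE}, called the Summand Theorem in \cite{PR}. Theorem \ref{add}
is a counterpart of it for semi-continuous functions and variable frames.

We have not found the proof by maximizing a determinant in the literature,
although its parts have classical antecedents. The Gaussian is the barrier in
Hopf's strong maximum principle \cite{Ho}. Improving an extremal determinant by
a dilation and a rank one term is familiar from John's ellipsoid \cite{Jo}.
Choosing an extremal derivative in place of an almost everywhere theorem is an
idea used at first order by Preiss \cite{Pr}.
\end{remark}

\begin{remark}[The other ingredients]
Sup-convolution was brought into second-order comparison by Jensen, Lions and
Souganidis \cite{JLS}, following \cite{Je}. Lemma \ref{transfer} is its
well-known ``magic property''; for the form with a free matrix $T$ see Crandall
\cite{Cr}. Step 2 in the proof of Theorem \ref{add} is the usual doubling
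estimate \cite[Lemma 3.1]{CIL}, and the cancellation in Step 3 corresponds to
\cite[Lemma 4.3]{HL}. The use of tameness to absorb the oscillation of $\psi$
comes from \cite{HL}. As noted there, the pure second-order euclidean case is
due to Cirant and Payne \cite{CP}. The perturbation by $\delta\omega$ and the
barriers of \S 3 follow \cite[\S\S 9, 11, 12]{DDR}. The proof of (II) is Ishii's
version of Perron's method \cite{Is}, applied to continuous subsolutions so that
only one regularization is needed.
\end{remark}

\end{document}
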